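\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wind}{wind}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\begin{document}

\title[Integral operators with univalent symbols]
{Integral operators with univalent symbols, invariant subspaces and a sharp bound for their index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the description of the invariant subspaces of the operator $T_gf(z)=\int_a^z f(\zeta)g'(\zeta)\,d\zeta$, known for conformal maps $g$ onto convex domains, does not extend to Jordan domains, however smooth. There is a univalent polynomial $g$ such that $T_g$ fails to be unicellular for every base point $a$, on all the usual spaces of analytic functions. The new invariant subspaces can have arbitrarily large index.
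\par For every domain with $C^2$ boundary we bound the index of the invariant subspaces in $H^p$, $1<p<\infty$, by the number of local maxima of a generic linear function on the closed domain. This bound is sharp for each of its values.
\par We also prove that $T_g$ is unicellular for all smooth $\alpha$-spirallike symbols precisely when $\alpha=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disc, $\T$ its boundary, and $D(b,R)$ the open disc of center $b$ and radius $R$. For an open set $\Om\subset\C$, the space $H(\Om)$ of analytic functions on $\Om$ carries the topology of uniform convergence on compact sets. We write $H(\overline\D)$ for the functions analytic near $\overline\D$, and $H^p$ for the Hardy spaces of the disc. The notation $A\lesssim B$ means that $A\le CB$ with a constant independent of the variables involved, and $A\asymp B$ means that $A\lesssim B\lesssim A$.

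Given a symbol $g\in H(\D)$ and a base point $a\in\overline\D$, we study the integral operator
$$T_gf(z)=\int_a^z f(\zeta)g'(\zeta)\,d\zeta .$$
For $|a|=1$ this makes sense, for instance, if $fg'\in H^1$. When $g$ maps $\D$ conformally onto a domain $\Om$, composition with $g$ identifies $T_g$ with the Volterra operator of $\Om$,
$$VF(z)=\int_{g(a)}^zF(t)\,dt,\qquad z\in\Om .$$
Invariant subspaces are always assumed to be closed, and an operator is \emph{unicellular} if they are totally ordered by inclusion. The \emph{index} of an invariant subspace $\M$ of $T_g$ is
$$\ind\M=\dim\big(\M/\overline{T_g\M}\big).$$
Every closed subspace between $\overline{T_g\M}$ and $\M$ is invariant, so a subspace of index at least two rules out unicellularity.

The boundedness and compactness of $T_g$ on $H^p$ are well understood \cite{AC,AS}, but its invariant subspaces are known only for special symbols. For $g(z)=z$ and $a=0$, the operator is a weighted shift on $H^2$, of the kind whose study began with Donoghue \cite{Do}. Aleman and Korenblum \cite{AK} treated this symbol on $H^p$, including base points on $\T$. In 1977 Tkachenko \cite{Tk} proved that, if $\Om$ is convex, every nonzero invariant subspace of $V$ in $H(\Om)$ consists of the functions vanishing to a given order at the base point. The Hardy space counterpart was obtained recently by Avelin \cite[Theorems A.1 and A.2]{Av}.

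\begin{lettertheorem}\label{th:Av}
Let $g$ map $\D$ conformally onto a bounded convex domain $\Om$.
\begin{enumerate}
\item[$(a)$] If $a\in\D$ and $0<p<\infty$, the nonzero invariant subspaces of $T_g$ in $H^p$ are $(z-a)^NH^p$, $N=0,1,2,\dots$
\item[$(b)$] If $a\in\T$, $1\le p<\infty$, and $\partial\Om$ is a $C^2$ curve of positive curvature, they are $\exp\big(-t\frac{a+z}{a-z}\big)H^p$, $t\ge0$.
\end{enumerate}
\end{lettertheorem}

The closure of the polynomials in $g$ is always invariant, so a result of this kind requires these polynomials to be dense. They are dense whenever $g$ maps $\D$ conformally onto a Jordan domain. This leads to the question whether convexity can be dropped, at least for smooth Jordan domains. The extension of part $(a)$ to more general conformal maps is raised and left open in \cite[Section 1]{Av}.

The answer is negative. We deduce it from an interpolation theorem for iterated integrals. Denote by $\ell^2_n$ the Hilbert space of square summable arrays $x=(x_{jk})$, where $1\le j\le n$ and $k\ge0$.

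\begin{theorem}\label{th:main}
For each $n\ge1$ there is a polynomial $g$, univalent near $\overline\D$, with the following property. Given $\ep>0$, there are continuous linear functionals $L_1,\dots,L_n$ on $H(\D)$ such that, for every base point $a\in\overline\D$:
\begin{enumerate}
\item[$(a)$] for each $x\in\ell^2_n$ the system
$$k!\,L_j(T_g^{k+1}f)=x_{jk},\qquad 1\le j\le n,\quad k\ge0,$$
has a solution $f\in H(\overline\D)$;
\item[$(b)$] for $x=0$ it has a solution $f\in H(\overline\D)$ with $|f-1|<\ep$ on $\overline\D$.
\end{enumerate}
\end{theorem}

The functionals are continuous on $H(\D)$ and the solutions lie in $H(\overline\D)$, so the theorem applies to every space in between.

\begin{corollary}\label{co:main}
Let $n\ge2$, let $g$ be as in Theorem \ref{th:main}, and let $a\in\overline\D$. Assume that $X$ is a topological vector space which contains $H(\overline\D)$, is continuously contained in $H(\D)$, and on which $T_g$ acts continuously.
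\begin{enumerate}
\item[$(a)$] $T_g$ has an invariant subspace in $X$ of index at least $n$. In particular, it is not unicellular.
\item[$(b)$] For each $\ep>0$ there is $f\in H(\overline\D)$ with $|f-1|<\ep$ on $\overline\D$ such that the closed span of $f,T_gf,T_g^2f,\dots$ has infinite codimension in $X$.
\end{enumerate}
\end{corollary}

For $a\in\D$ one can take as $X$ any Hardy or Bergman space, the Dirichlet space, the disc algebra, or $H(\D)$. For $a\in\T$ one can take $H^p$ with $p\ge1$. Thus Tkachenko's theorem and both parts of Theorem \ref{th:Av} fail on one and the same domain with analytic boundary.

Subspaces of large index are familiar from the Bergman shift (see \cite{He} and the references therein). In our setting the index is limited by the shape of the domain. Let $\Om$ be a Jordan domain with $C^2$ boundary, and for $\xi\in\T$ put $h_\xi(z)=\re(\xi z)$. We call $\xi$ \emph{regular} if the restriction of $h_\xi$ to $\partial\Om$ has only nondegenerate critical points. By Sard's theorem, applied to the unit tangent, almost every $\xi$ is regular. A \emph{peak} of $h_\xi$ is a point of local maximum of $h_\xi$ on $\overline\Om$, and we set
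$$\kappa(\Om)=\min_{\xi\ \mathrm{regular}}\#\{\text{peaks of }h_\xi\}.$$
This finite number is a variant of Milnor's crookedness \cite{Mi}.

\begin{theorem}\label{th:index}
Let $1<p<\infty$.
\begin{enumerate}
\item[$(I)$] Let $g$ map $\D$ conformally onto a Jordan domain $\Om$ with $C^2$ boundary, and let $a\in\overline\D$. Then every invariant subspace $\M$ of $T_g$ in $H^p$ satisfies
$$\ind\M\le\kappa(\Om).$$
\item[$(II)$] For each $n\ge1$ there is a conformal map $g$ onto a Jordan domain $\Om$ with $C^\infty$ boundary such that $\kappa(\Om)=n$ and $T_g$, with $a=0$, has an invariant subspace of index $n$ in $H^p$.
\end{enumerate}
\end{theorem}

Averaging over $\xi$ shows that $2\pi\kappa(\Om)$ is at most the integral of the positive part of the curvature of $\partial\Om$. Also, if $g$ is a polynomial of degree $d$, then $h_\xi(g(e^{i\theta}))$ has at most $d$ local maxima, and therefore $\ind\M\le d$.

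On starlike domains the Volterra operator can be studied through the Duhamel product (see \cite{Wi}, and \cite{IM} for functions of polynomial growth), and no new subspaces appear. Our last result shows that this breaks down as soon as rays are replaced by logarithmic spirals, however slightly curved. For $|\alpha|<\pi/2$, let $\mathcal S_\alpha$ be the class of $g\in H(\overline\D)$ such that $g(0)=0$, $g'(0)\neq0$ and
\begin{equation}\label{eq:spiral}
\re\Big(e^{-i\alpha}\frac{zg'(z)}{g(z)}\Big)>0,\qquad z\in\overline\D .
\end{equation}
These are $\alpha$-spirallike maps. They are univalent near $\overline\D$ \cite[\S2.7]{Du2}, and they are starlike when $\alpha=0$.

\begin{theorem}\label{th:spiral}
Let $0<p<\infty$, $a=0$ and $|\alpha|<\pi/2$. The following conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $T_g$ is unicellular on $H^p$ for every $g\in\mathcal S_\alpha$;
\item[$(b)$] for every polynomial $g\in\mathcal S_\alpha$, all invariant subspaces of $T_g$ in $H^p$ have index at most one;
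\item[$(c)$] $\alpha=0$.
\end{enumerate}
\end{theorem}

The new implication here is $(b)\Rightarrow(c)$. We do not obtain a geometric characterization of all the domains on which $V$ is unicellular.

Section \ref{sec:prel} contains two lemmas on paths and the test functions behind all our examples. These are Cauchy integrals over the pieces of a circle which has been cut into arcs, each arc being moved by its own translation. Theorem \ref{th:main} and its corollary are proved in Section \ref{sec:main}, and Theorem \ref{th:index} in Section \ref{sec:index}. Section \ref{sec:spiral} deals with spirallike symbols.

\section{Preliminaries}\label{sec:prel}

\subsection{Two lemmas on paths}
Homotopies of paths keep the endpoints fixed, and paths of integration are rectifiable. The first lemma is an instance of point pushing (see \cite[\S4.2]{FM}).

\begin{lemma}\label{le:push}
Let $W\subset\C$ be a domain and let $\Gamma$ be a path in $W$ with distinct endpoints. There is a polynomial $g$, univalent near $\overline\D$, such that $g(\overline\D)\subset W$ and $g(\D)$ contains a path homotopic to $\Gamma$ in $W$.
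\end{lemma}

\begin{proof}
We may assume that $\Gamma:[0,1]\to W$ never returns to $c=\Gamma(0)$. Take a disc $\Delta\subset W$ centered at $c$, and points $0<s_0<s_1<\dots<s_l=1$ such that $\Gamma([0,s_0])\subset\Delta$ and each $\Gamma([s_{k-1},s_k])$ lies in a disc $D_k$ with $\overline{D_k}\subset W\setminus\{c\}$. Let $\Phi_k$ be a homeomorphism of the plane which is the identity off $D_k$ and sends $\Gamma(s_{k-1})$ to $\Gamma(s_k)$.

The maps $z\mapsto(1-u)z+u\Phi_k(z)$, $0\le u\le1$, send $W$ into $W$, fix $c$, and keep $\Gamma(s_{k-1})$ inside $D_k$. Hence $\Phi_k$ takes a path homotopic to $\Gamma|_{[0,s_{k-1}]}$ to a path homotopic to $\Gamma|_{[0,s_k]}$. It follows that the bounded simply connected domain $\Phi_l\circ\dots\circ\Phi_1(\Delta)\subset W$ contains a path homotopic to $\Gamma$. Let $G$ be a Riemann map of $\D$ onto this domain. For $r<1$ close to $1$ the path lies in $G(r\D)$, and a Taylor polynomial of $G(rz)$ of sufficiently high degree has the required properties.
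\end{proof}

For $F,\Psi\in H(W)$ and a path $\Gamma$ in $W$, consider the iterated integral
$$I(\Gamma)=\int_\Gamma\Psi(z)\Big(\int_{\Gamma(0)}^zF(t)\,dt\Big)dz,$$
where the inner integral is also taken along $\Gamma$. Lifting to the universal cover shows that $I(\Gamma)$ depends only on the homotopy class of $\Gamma$. For loops $A,B$ with the same base point we put $[A,B]=ABA^{-1}B^{-1}$, the factors being traversed from left to right. The next identity belongs to Chen's calculus of iterated integrals \cite{Ch}.

\begin{lemma}\label{le:chen}
If $\Gamma=[A_1,B_1]\cdots[A_l,B_l]\,\sigma$, then $\int_\Gamma\Psi=\int_\sigma\Psi$ and
$$I(\Gamma)=I(\sigma)+\sum_{\nu=1}^l\Big(\int_{A_\nu}F\int_{B_\nu}\Psi-\int_{B_\nu}F\int_{A_\nu}\Psi\Big).$$
\end{lemma}

\begin{proof}
By definition, $I(\Gamma_1\Gamma_2)=I(\Gamma_1)+I(\Gamma_2)+\int_{\Gamma_1}F\int_{\Gamma_2}\Psi$. In particular, $I(A)+I(A^{-1})=\int_AF\int_A\Psi$. Applying the product rule to the four factors of a commutator gives
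$$I([A,B])=\int_AF\int_B\Psi-\int_BF\int_A\Psi .$$
Single integrals over commutators vanish, so the product rule now yields the lemma.
\end{proof}

\subsection{Test functions}\label{sec:test}
Fix radii $R_1,\dots,R_m>0$. Divide each circle $|\zeta|=R_j$ into finitely many closed arcs $J_{j\nu}$ which overlap only at their endpoints, and assign a point $b_{j\nu}\in\C$ to each arc. We call the arcs
$$S_{j\nu}=b_{j\nu}-J_{j\nu}$$
\emph{slits}, and we denote their union by $S$. Let $\mu_j$ be normalized arc length on $|\zeta|=R_j$. For $x\in\ell^2_m$ put
$$\chi_j(\zeta)=\sum_{k\ge0}x_{jk}(R_j/\zeta)^k\in L^2(\mu_j)$$
and define
\begin{equation}\label{eq:P}
Px(t)=\frac1{2\pi i}\sum_{j,\nu}\int_{J_{j\nu}}\frac{\chi_j(\zeta)\,d\mu_j(\zeta)}{t-(b_{j\nu}-\zeta)} .
\end{equation}
By the Cauchy--Schwarz inequality, $P:\ell^2_m\to H(\C\setminus S)$ is continuous. If $C$ is a closed path which misses $S$ and $\varphi$ is a polynomial, Fubini's theorem and Cauchy's formula give
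\begin{equation}\label{eq:period}
\int_C\varphi(t)Px(t)\,dt=\sum_{j,\nu}\wind(C,S_{j\nu})\int_{J_{j\nu}}\varphi(b_{j\nu}-\zeta)\chi_j(\zeta)\,d\mu_j(\zeta),
\end{equation}
where $\wind$ denotes the winding number. The array $x$ is recovered by putting the arcs back together:
\begin{equation}\label{eq:glue}
\sum_\nu\int_{J_{j\nu}}(\zeta/R_j)^k\chi_j(\zeta)\,d\mu_j(\zeta)=x_{jk}.
\end{equation}
The link with the Volterra operator is the formula
\begin{equation}\label{eq:iter}
k!\,V^{k+1}F(z)=\int_{g(a)}^z(z-t)^kF(t)\,dt .
\end{equation}

The following criterion will be needed for Theorems \ref{th:index} and \ref{th:spiral}.

\begin{proposition}\label{pr:crit}
Let $\Om'\subset\C\setminus S$ be a simply connected domain containing $0$ and all the points $b_{j\nu}$, and let $\gamma_{j\nu}$ be a path from $0$ to $b_{j\nu}$ in $\Om'$. Assume that for each $(j,\nu)$ there is a path $\sigma_{j\nu}$ from $0$ to $b_{j\nu}$ in $D(b_{j\nu},R_j)\setminus S$ such that the closed path $\gamma_{j\nu}\sigma_{j\nu}^{-1}$ has winding number
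\begin{enumerate}
\item[$(i)$] $e_{j\nu}\in\{1,-1\}$ about $S_{j\nu}$;
\item[$(ii)$] zero about every other slit which is not contained in $D(b_{j\nu},R_j)$.
\end{enumerate}
Let $g$ map $\D$ conformally onto a relatively compact subdomain of $\Om'$ containing all the $b_{j\nu}$, with $g(0)=0$. Then $T_g$, with $a=0$, has an invariant subspace of index at least $m+1$ in $H^p$, for every $0<p<\infty$.
\end{proposition}

\begin{proof}
For $F\in H(\Om')$ put
$$L_jF=\sum_\nu e_{j\nu}F(b_{j\nu}),\qquad(\Lambda F)_{jk}=k!\,R_j^{-k}L_j(V^{k+1}F).$$
To compute $\Lambda Px$, use \eqref{eq:iter} and split the integral over $\gamma_{j\nu}$ into the integrals over $\gamma_{j\nu}\sigma_{j\nu}^{-1}$ and over $\sigma_{j\nu}$. By $(i)$, \eqref{eq:period} and \eqref{eq:glue}, the contributions of the slits $S_{j\nu}$ to their own closed paths add up to $x_{jk}$. By $(ii)$, each remaining term is an integral of $((b_{j\nu}-t)/R_j)^k$ over a fixed compact subset of $D(b_{j\nu},R_j)$, against a measure of total variation $\lesssim\|x\|$. Thus, for some $q<1$,
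$$|(\Lambda Px)_{jk}-x_{jk}|\lesssim q^k\|x\|,$$
and $\Lambda P=I+K$ with $K$ compact on $\ell^2_m$.

Let $Y=\{F\in H(\Om'):\Lambda F\in\ell^2_m\}$. We have $\Lambda V=B\Lambda$, where
$$(Bx)_{jk}=\frac{R_j}{k+1}\,x_{j,k+1}.$$
Hence $VY\subset Y$, and $B$ maps $\Lambda Y$ into itself. Since $\Lambda Y$ contains the range of $I+K$, it is closed and of finite codimension. Its orthogonal complement is then a finite dimensional invariant subspace of $B^*$. But $B^*$ is a direct sum of injective forward weighted shifts, and it has no eigenvectors. Therefore $\Lambda Y=\ell^2_m$.

Next we claim that some $F\in\ker\Lambda$ has $F(0)\ne0$. Otherwise there is a linear functional $\phi$ on $\ell^2_m$ with $F(0)=\phi(\Lambda F)$ for all $F\in Y$. It is continuous, because $\phi((I+K)x)=Px(0)$ is continuous in $x$ and $I+K$ is a Fredholm operator. Since $VF(0)=0$, the functional $\phi$ vanishes on the range of $B$, which is dense. So $\phi=0$. On the other hand $1\in Y$, because $|b_{j\nu}|<R_j$. This contradiction proves the claim.

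Consequently, $F(0)\in\C$ and $\Lambda F\in\ell^2_m$ can be prescribed independently. The functions $F\circ g$ are bounded, and $T_g$ is bounded on $H^p$ because $g$ is bounded \cite{AC}. Regard the $L_j$ as functionals on $H^p$ by means of $g$, and consider the invariant subspace
$$\M=\{f\in H^p:\ L_j(T_g^{k+1}f)=0\ \text{ for }1\le j\le m,\ k\ge1\}.$$
The continuous map $f\mapsto(f(0),L_1(T_gf),\dots,L_m(T_gf))$ takes $\M$ onto $\C^{m+1}$ and vanishes on $T_g\M$. Hence $\ind\M\ge m+1$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{The domain}
We use Section \ref{sec:test} with $m=n$ and $R_1=\dots=R_n=1$. Let $N=100n$ and divide $\T$ into $N$ equal arcs $J_\nu$ with midpoints $\zeta_\nu$. Label the $nN$ numbers
$$\frac3{10}+\frac{l}{10nN},\qquad l=1,\dots,nN,$$
as $\rho_{j\nu}$ in any way, and put $J_{j\nu}=J_\nu$, $b_{j\nu}=\rho_{j\nu}\zeta_\nu$. For $\zeta\in\T$ we have $|\rho\zeta_\nu-\zeta|^2=(1-\rho)^2+\rho|\zeta-\zeta_\nu|^2$. Hence
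$$1-\rho_{j\nu}\le|t|\le1-\rho_{j\nu}+\frac{\pi^2}{N^2},\qquad t\in S_{j\nu}.$$
Since $\pi^2/N^2<1/(10nN)$, the slits are pairwise disjoint. They lie in $\frac35\le|t|<\frac34$, while the points $b_{j\nu}$ are distinct and lie in $\frac3{10}<|t|\le\frac25$. So
$$W=D(0,\tfrac34)\setminus\big(S\cup\{b_{j\nu}\}_{j,\nu}\big)$$
is a domain, and it contains the segment $\sigma=[0,\frac1{10}]$.

Choose loops $A_{j\nu}$ and $B_{j\nu}$ in $W$, based at $0$, with winding number one about $S_{j\nu}$ and about $b_{j\nu}$, respectively, and with winding number zero about all the other slits and removed points. Set
$$\Gamma=\Big(\prod_{j,\nu}[A_{j\nu},B_{j\nu}]\Big)\sigma,$$
the commutators being taken in any order. Let $g$ be the polynomial given by Lemma \ref{le:push}. Then $\Om=g(\D)$ satisfies $\overline\Om\subset W$, and it contains a rectifiable path $\Gamma'$ homotopic to $\Gamma$ in $W$.

\subsection{The functionals}
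Let $\delta>0$, to be fixed below. By the Weierstrass theorem there are polynomials $q_j$ such that the functions
$$\psi_j(z)=\sum_{\nu=1}^N\frac1{z-b_{j\nu}}-q_j(z)$$
satisfy $|\psi_j|\le\delta$ on $\sigma$. We define
$$L_jF=\frac1{2\pi i}\int_{\Gamma'}\psi_j(z)F(z)\,dz,\qquad F\in H(\Om).$$
Through $g$, these are continuous functionals on $H(\D)$. They do not depend on $a$.

Fix $a\in\overline\D$ and put $(\Lambda F)_{jk}=k!\,L_j(V^{k+1}F)$. Let $\eta$ be a path from $g(a)$ to $0$ in $\overline\Om$ of length at most $2\max_{\overline\D}|g'|$. We claim that every $F\in H(\C\setminus S)$ satisfies
\begin{equation}\label{eq:key}
(\Lambda F)_{jk}=\sum_{\nu=1}^N\int_{A_{j\nu}}(b_{j\nu}-t)^kF(t)\,dt+(EF)_{jk},
\end{equation}
where
$$(EF)_{jk}=\frac1{2\pi i}\int_\sigma\psi_j(z)\Big(\int_{\eta\,[0,z]}(z-t)^kF(t)\,dt\Big)dz .$$

To see this, insert \eqref{eq:iter} in the definition of $L_j$, taking the inner integral along $\eta$ and then along $\Gamma'$. Expand $(z-t)^k$ in the monomials $z^lt^{k-l}$, replace $\Gamma'$ by $\Gamma$, and apply Lemma \ref{le:chen} to the functions $t^{k-l}F(t)$ and $z^l\psi_j(z)$. The integral over $\eta$ is a constant, which gets multiplied by $\int_\Gamma z^l\psi_j=\int_\sigma z^l\psi_j$. Together with the terms $I(\sigma)$, this produces $(EF)_{jk}$. As for the commutators, we have
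$$\int_{B_{j'\nu}}t^{k-l}F(t)\,dt=0,\qquad
\frac1{2\pi i}\int_{B_{j'\nu}}z^l\psi_j(z)\,dz=\begin{cases}b_{j\nu}^l,&j'=j,\\0,&j'\ne j.\end{cases}$$
Summing over $l$, we obtain the first term in \eqref{eq:key}.

\subsection{Solution of the system}
Let $\|F\|_*$ be the maximum of $|F|$ on the compact set $\overline\Om\cup\sigma$, which misses $S$. In the integral defining $E$ we have $|z-t|\le\frac1{10}+\frac34=\frac{17}{20}$. Therefore
$$|(EF)_{jk}|\lesssim\delta\Big(\frac{17}{20}\Big)^k\|F\|_*,\qquad\|Px\|_*\lesssim\|x\|,$$
with constants independent of $a$ and $\delta$. So $\|EP\|\le\frac12$ on $\ell^2_n$ if $\delta$ is small. By \eqref{eq:key}, \eqref{eq:period} and \eqref{eq:glue},
$$\Lambda P=I+EP,\qquad\Lambda1=E1 .$$
Hence $F=P(I+EP)^{-1}x$ solves $\Lambda F=x$, and $f=F\circ g\in H(\overline\D)$ proves $(a)$. Moreover,
$$F=1-P(I+EP)^{-1}E1$$
satisfies $\Lambda F=0$ and $\|F-1\|_*\lesssim\delta$. This gives $(b)$ once $\delta$ is small enough in terms of $\ep$. \qed

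\begin{proof}[Proof of Corollary \ref{co:main}]
The set
$$\M=\{f\in X:\ L_j(T_g^{k+1}f)=0\ \text{ for }1\le j\le n,\ k\ge1\}$$
is an invariant subspace. The continuous map $f\mapsto(L_j(T_gf))_{j=1}^n$ vanishes on $T_g\M$, and it takes $\M$ onto $\C^n$ by Theorem \ref{th:main}$(a)$. So $\ind\M\ge n$. The same result shows that the functionals $L_jT_g^{k+1}$ are linearly independent on $X$, so $\M$ has infinite codimension. Finally, $\M$ contains the function given by Theorem \ref{th:main}$(b)$.
\end{proof}

\section{Proof of Theorem \ref{th:index}}\label{sec:index}

\subsection{Proof of (I)}
Since $\partial\Om$ is of class $C^2$, the derivative $g'$ is continuous and zero-free on $\overline\D$ \cite[Theorem 3.5]{Po}. We may thus transfer $H^p$ to $\Om$ and regard it, through nontangential limits, as a closed subspace of $L^p(\partial\Om,ds)$. The primitive of a function in this space is continuous on $\overline\Om$ and absolutely continuous on $\partial\Om$, where it is obtained by integrating the boundary values \cite[Theorem 3.11]{Du1}.

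Suppose that $\ind\M\ge n$. By the Hahn--Banach theorem there are $f_1,\dots,f_n\in\M$ and $\psi_1,\dots,\psi_n\in L^{p'}(\partial\Om)$, $\frac1p+\frac1{p'}=1$, such that
$$\int_{\partial\Om}\psi_lf_j\,ds=\delta_{lj},\qquad\int_{\partial\Om}\psi_l\,V^kf_j\,ds=0\quad(k\ge1).$$
For $\lambda\in\C$ put
$$y_j(z)=\int_{g(a)}^ze^{\lambda(z-w)}f_j(w)\,dw=\sum_{k\ge0}\lambda^kV^{k+1}f_j(z).$$
The series converges uniformly on $\overline\Om$, since $\|V^{k+1}f_j\|_\infty\le d^k\|Vf_j\|_\infty/k!$ with $d=2\max|g'|$. Hence
\begin{equation}\label{eq:orth}
\int_{\partial\Om}\psi_l\,y_j\,ds=0,\qquad\lambda\in\C .
\end{equation}
We shall let $\lambda\to\infty$ along a ray, and deduce that the $n\times n$ identity matrix is a limit of matrices of rank at most $\kappa(\Om)$.

\subsubsection{Choice of the ray}
Let $z(s)$ parametrize $\partial\Om$ by arc length, and put $\omega_\xi(z(s))=|\re(\xi z'(s))|$. Fix $1<r<\min\{p,2\}$ and set $f_j^\sharp=(M|f_j|^r)^{1/r}$, where $M$ is the Hardy--Littlewood maximal operator on $\partial\Om$. Then $f_j^\sharp\in L^p(\partial\Om)$.

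For regular $\xi$, the peaks of $h_\xi$ are the points of positive curvature at which the outer normal is $\bar\xi$. By the inverse function theorem, the regular directions form an open set on which the number of peaks is locally constant. So we can choose a regular $\xi$ with exactly $\kappa(\Om)$ peaks which also has the following two properties:
\begin{enumerate}
\item[$(i)$] $\int_{\partial\Om}|\psi_l|f_j^\sharp\,\omega_\xi^{-1/r}\,ds<\infty$ for all $l,j$;
\item[$(ii)$] each $f_j$ has a finite nontangential limit at every critical point of $h_\xi$ on $\partial\Om$.
\end{enumerate}
Indeed, both hold for almost every $\xi$. For $(i)$ this follows from Fubini's theorem, because $\int_\T\omega_\xi(z)^{-1/r}|d\xi|$ is a finite constant. For $(ii)$ it holds because the Lipschitz map $s\mapsto z'(s)$ sends null sets to null sets. From now on we write $h=h_\xi$, $\omega=\omega_\xi$ and $\lambda=t\xi$ with $t>0$.

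\subsubsection{Integration along ascending arcs}
Given a noncritical point $z\in\partial\Om$, follow the boundary in the direction in which $h$ increases, up to the first critical point $u(z)$. Call this arc $A_z$. Then
\begin{equation}\label{eq:split}
y_j(z)=e^{\lambda(z-u(z))}y_j(u(z))-I_j(t,z),\qquad I_j(t,z)=\int_{A_z}e^{\lambda(z-w)}f_j(w)\,dw .
\end{equation}
Between two consecutive critical parameters $s_1<s_2$ we have $\omega(z(s))\asymp\min\{s-s_1,s_2-s\}$. The right-hand side is concave and nonnegative, so its mean over a subinterval is at least half of its value at either endpoint. Thus there is $c>0$, independent of $z$, such that
\begin{equation}\label{eq:ascent}
h(w)-h(z)\ge c\,\omega(z)\,s(z,w),\qquad w\in A_z,
\end{equation}
where $s(z,w)$ is the length of the part of $A_z$ between $z$ and $w$.

\begin{lemma}\label{le:limit}
There is a sequence of values $t\to\infty$ along which
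$$\lambda\int_{\partial\Om}\psi_l(z)I_j(t,z)\,ds\to\delta_{lj},\qquad1\le l,j\le n .$$
\end{lemma}

\begin{proof}
By \eqref{eq:ascent},
$$\big|\lambda I_j(t,z)-f_j(z)(1-e^{\lambda(z-u(z))})\big|\le t\int_{A_z}e^{-ct\omega(z)s(z,w)}|f_j(w)-f_j(z)|\,|dw| .$$
Hence $\lambda I_j(t,z)\to f_j(z)$ at each noncritical Lebesgue point of $f_j$. We claim that, in addition,
\begin{equation}\label{eq:dom}
\frac1T\int_T^{2T}t\,|I_j(t,z)|\,dt\lesssim\omega(z)^{-1/r}f_j^\sharp(z),\qquad T>0 .
\end{equation}

The curve $C_z=\{\xi(w-z):w\in A_z\}$ lies in the right half-plane, apart from its initial point. The length of $\partial\Om$ inside any disc is at most a constant times the radius. So arc length on $C_z$ is a Carleson measure for the half-plane, uniformly in $z$. By the Paley--Wiener theorem and Carleson's embedding theorem \cite[Chapter II]{Ga}, the Laplace transform is bounded from $L^2(0,\infty)$ to $L^2(C_z)$, uniformly in $z$. It is also a contraction from $L^1(0,\infty)$ to $L^\infty(C_z)$. Interpolating and passing to the transpose, we get
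$$\Big(\int_0^\infty\Big|\int_{C_z}e^{-\tau\zeta}\Phi(\zeta)\,d\zeta\Big|^{r'}d\tau\Big)^{1/r'}\lesssim\|\Phi\|_{L^r(C_z)},\qquad\frac1r+\frac1{r'}=1 .$$
Take $\Phi(\zeta)=e^{-T\zeta}f_j(z+\bar\xi\zeta)$ and $\tau=t-T$. Using \eqref{eq:ascent}, we obtain
\begin{align*}
\|I_j(\cdot,z)\|_{L^{r'}(T,2T)}&\lesssim\Big(\int_{A_z}e^{-rcT\omega(z)s(z,w)}|f_j(w)|^r\,|dw|\Big)^{1/r}\\
&\lesssim(T\omega(z))^{-1/r}f_j^\sharp(z),
\end{align*}
and \eqref{eq:dom} follows from H\"older's inequality.

Since $|f_j|\le\omega^{-1/r}f_j^\sharp$ almost everywhere, property $(i)$ and dominated convergence give
$$\lim_{T\to\infty}\frac1T\int_T^{2T}\sum_{l,j}\int_{\partial\Om}|\psi_l(z)|\,|\lambda I_j(t,z)-f_j(z)|\,ds\,dt=0 .$$
The lemma follows by choosing a suitable $t$ in each interval $[T,2T]$.
\end{proof}

\subsubsection{Reduction to the peaks}
The points $u(z)$ range over the finite set of local maxima of $h$ on $\partial\Om$. For each such maximum $u$ put
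$$c_{lu}(t)=\int_{\{z:\,u(z)=u\}}\psi_l(z)e^{\lambda(z-u)}\,ds .$$
By dominated convergence, $c_{lu}(t)\to0$ as $t\to\infty$. From \eqref{eq:orth}, \eqref{eq:split} and Lemma \ref{le:limit} we get
\begin{equation}\label{eq:rank}
\sum_uc_{lu}(t)\,\lambda y_j(u)\to\delta_{lj}
\end{equation}
along our sequence.

Suppose that $u$ is not a peak. Then the inner normal at $u$ is $\bar\xi$, and a short segment $(u,u+\delta\bar\xi]$ lies in $\Om$. Let $U$ be the component of $\Om\cap\{h>h(u)\}$ containing it, and let $v$ be a point where $h$ attains its maximum on $\overline U$. Then $v\in\partial\Om$. All points of $\Om$ sufficiently close to $v$ belong to $U$, so $v$ is a peak.

Join $u$ to $v$ by the segment above, followed by a path in $U$ and by a short segment normal to $\partial\Om$ at $v$. By $(ii)$, each $f_j$ is bounded on the whole path. After the first segment, $h-h(u)$ is bounded below by a positive constant. Therefore
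$$y_j(u)=e^{\lambda(u-v)}y_j(v)-\int_u^ve^{\lambda(u-w)}f_j(w)\,dw=e^{\lambda(u-v)}y_j(v)+O(1/t).$$
Substitute this in \eqref{eq:rank} and recall that $c_{lu}(t)\to0$. We find coefficients $\tilde c_{lv}(t)$, independent of $j$, such that
$$\sum_{v\ \mathrm{peak}}\tilde c_{lv}(t)\,\lambda y_j(v)\to\delta_{lj}.$$
The matrices on the left have rank at most $\kappa(\Om)$. Hence $n\le\kappa(\Om)$, and $(I)$ is proved.

\subsection{Proof of (II)}
For $n=1$ take $g(z)=z$ and $\M=H^p$. Assume now that $m=n-1\ge1$. The domain will be a thin neighborhood of a tree.

For $1\le j\le m$ put $R_j=j$, $\ep_j=4^{-j}/100$ and $b_j^\pm=\pm4\ep_je^{i\pi/6}$. Thus $|b_j^\pm|\le\frac1{100}$ and $\im b_j^\pm=\pm2\ep_j$. We cut each circle into two arcs, in such a way that the slits are
$$S_j^+=b_j^++\{je^{i\theta}:0\le\theta\le\tfrac\pi3\},\qquad S_j^-=b_j^-+\{je^{i\theta}:\tfrac\pi3\le\theta\le2\pi\}.$$
Note that $S_j^+$ lies in the open sector $0<\arg z<\pi/3$, and that $S_j^-$ misses the closure of this sector.

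Let $p_j^\pm$ be the point of the circle $|z|=j+\frac12$ with positive real part and imaginary part $\pm\ep_j$. The trunk of our tree is the segment $[0,(m+1)e^{i\pi/3}]$. Two branches leave it at each point $(j+\frac12)e^{i\pi/3}$. The first follows the circle $|z|=j+\frac12$ clockwise to $p_j^+$, and then the segment $[p_j^+,b_j^+]$. The second follows the same circle counterclockwise to $p_j^-$, and then the segment $[p_j^-,b_j^-]$.

The trunk and the circular arcs miss $S$. The segment $[p_j^\pm,b_j^\pm]$ lies in
$$\{|z|\le j+\tfrac12,\quad\re z>-\tfrac1{100},\quad\ep_j\le\pm\im z\le2\ep_j\},$$
and it reaches the level $\im z=\pm2\ep_j$ only at $b_j^\pm$. So these segments are pairwise disjoint. They pass between $p_k^+$ and $p_k^-$ for $k<j$, and between the endpoints $b_k^\pm+k$ of the slits for $k\le j$. They also miss the trunk, since they lie in the open sector or in the lower half-plane. We have thus obtained a tree in $\C\setminus S$.

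Let $\gamma_j^\pm$ be the path from $0$ to $b_j^\pm$ in the tree, and let $\sigma_j^\pm=[0,b_j^\pm]$. The closed path $\gamma_j^\pm(\sigma_j^\pm)^{-1}$ is a small perturbation of the boundary of the circular sector of radius $j+\frac12$ with $0<\arg z<\pi/3$, respectively $\pi/3<\arg z<2\pi$. Evaluating at the midpoints of the slits, we see that it has winding number $\mp1$ about $S_j^\pm$, and winding number zero about $S_j^\mp$ and about all slits with $k>j$. The slits with $k<j$ lie in $D(b_j^\pm,j)$. Hence conditions $(i)$ and $(ii)$ of Proposition \ref{pr:crit} hold.

Now consider $h(z)=\re(e^{-i\pi/3}z)$. It increases along the trunk and decreases along each branch ending at a point $b_j^+$. Along the branch ending at $b_j^-$, it decreases until the argument reaches $4\pi/3$, increases up to $p_j^-$, and then decreases again. So $h$ has exactly $m+1$ local maxima on the tree, namely the top of the trunk and $p_1^-,\dots,p_m^-$.

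It remains to thicken the tree. Replace the circular arcs by fine inscribed polygons, having the minima of $h$ among their vertices. Then $h$ has the same local maxima and is constant on no edge. For small $\delta$, the $\delta$-neighborhood of this polygonal tree is a Jordan domain whose closure misses $S$. Its boundary consists of segments parallel to the edges and of convex circular arcs around the vertices, and its corners are reentrant. Round off these corners by small concave circular arcs. At the finitely many junctions between segments and arcs the derivative of $h$ along the boundary is not zero, so we can smooth the boundary there without creating critical points.

The result is a Jordan domain $\Om$ with $C^\infty$ boundary for which $e^{-i\pi/3}$ is regular. The peaks of $h$ are the points $v+\delta e^{i\pi/3}$, where $v$ is a local maximum on the tree. Thus $\kappa(\Om)\le m+1=n$.

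Finally, take a Jordan domain $\Om'\supset\overline\Om$ disjoint from $S$, and a Riemann map $g$ onto $\Om$ with $g(0)=0$. Proposition \ref{pr:crit} gives an invariant subspace $\M$ with $\ind\M\ge n$. By part $(I)$, $\ind\M=\kappa(\Om)=n$. \qed

\section{Spirallike symbols}\label{sec:spiral}

Here we prove Theorem \ref{th:spiral}. The implication $(a)\Rightarrow(b)$ was noted in the introduction.

\subsection{Proof of $(b)\Rightarrow(c)$}
By complex conjugation, it is enough to find, for each $0<\alpha<\pi/2$, a polynomial $g\in\mathcal S_\alpha$ for which $T_g$ has an invariant subspace of index at least two. Consider the spiral
$$\gamma(\tau)=\exp(-e^{i\alpha}\tau),\qquad0\le\tau\le\infty,$$
which is a rectifiable arc joining $1$ and $0$, and put $\Gamma=1-\gamma$.

\begin{lemma}\label{le:max}
The function $|\Gamma|$ attains its maximum at a single point $\tau_0\in(0,\infty)$, and $|\Gamma(\tau_0)|>1$.
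\end{lemma}

\begin{proof}
Let $\tau_*=\pi/\sin\alpha$. For $\tau>\tau_*$ we have
$$|\Gamma(\tau)|\le1+e^{-\tau\cos\alpha}<1+e^{-\tau_*\cos\alpha}=|\Gamma(\tau_*)|.$$
So the maximum exceeds one and is attained only in $(0,\tau_*]$. Moreover,
$$\frac d{d\tau}|\Gamma(\tau)|^2=2e^{-\tau\cos\alpha}\big[\cos(\tau\sin\alpha-\alpha)-e^{-\tau\cos\alpha}\cos\alpha\big].$$
The bracket vanishes at $0$, is strictly concave for $0\le\tau\sin\alpha\le\alpha+\pi/2$, and is negative on the rest of $[0,\tau_*]$. Hence it has at most one zero in $(0,\tau_*]$.
\end{proof}

The vector $\Gamma'(\tau_0)$ is nonzero and orthogonal to $\Gamma(\tau_0)$, so $\arg\Gamma$ has nonzero derivative near $\tau_0$. By Lemma \ref{le:max} and real analyticity, if $R>1$ is slightly smaller than $|\Gamma(\tau_0)|$, then $\{\tau:|\Gamma(\tau)|\ge R\}$ is an interval $[\tau_1,\tau_2]$, and $|\Gamma|>R$ in its interior. This interval depends continuously on $R$ and shrinks to $\tau_0$ as $R$ increases to $|\Gamma(\tau_0)|$.

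For each large integer $N$ we can therefore choose $R$ so that $\Gamma(\tau_1)$ and $\Gamma(\tau_2)$ bound an arc of $|\zeta|=R$ of angle $4\pi/N$. Let $J$ be the middle half of this arc, and note that $\delta=\tau_2-\tau_1\asymp1/N$. We use Section \ref{sec:test} with $m=1$, $R_1=R$ and
$$b_\nu=e^{2\pi i\nu/N},\qquad J_\nu=b_\nu J,\qquad S_\nu=b_\nu(1-J),\qquad0\le\nu<N .$$

Let $\tilde\Gamma$ be the path obtained from $\Gamma$ when the part over $[\tau_1-\delta,\tau_2+\delta]$ is replaced by its chord, and let $Q$ be the convex hull of that part. Then $\tilde\Gamma$ lies in $D(0,R)$, and neither $\Gamma$ nor $\tilde\Gamma$ meets $J$. Each ray from $0$ through a point of $J$ meets the chord once, inside the circle $|\zeta|=R$, and meets the replaced part of $\Gamma$ once, outside this circle. So the loop formed by these two pieces has winding number $\pm1$ about $J$. It has winding number zero about all points outside $Q$.

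We must also control the other slits. The function
$$\theta(z)=\arg z-\tan\alpha\,\log|z|\pmod{2\pi}$$
is smooth on $\C\setminus\{0\}$ and vanishes on the spiral $\gamma$. The set $1-Q$ contains $\gamma(\tau_0)$, has diameter $O(1/N)$, and lies within $O(1/N^2)$ of the tangent line to $\gamma$ at that point. Hence $\theta=O(1/N^2)$ on $1-Q$. Since $S_0\subset1-Q$, we get $\theta=2\pi\nu/N+O(1/N^2)$ on $S_\nu$. Thus, for large $N$, the slits $S_\nu$ with $\nu\ne0$ miss both $\gamma$ and $1-Q$.

By rotation, the paths $\gamma_\nu=b_\nu\gamma$ and $\sigma_\nu=b_\nu(1-\tilde\Gamma)$, oriented from $0$ to $b_\nu$, avoid $S$. We have $\sigma_\nu\subset D(b_\nu,R)$, and conditions $(i)$ and $(ii)$ of Proposition \ref{pr:crit} hold. Put
$$\Om'=\C\setminus\{\exp(e^{i\alpha}\tau)z:\ z\in S,\ \tau\ge0\}.$$
This open set contains $0$ and all the paths $\gamma_\nu$, and it is invariant under multiplication by $\gamma(\tau)$, $\tau\ge0$. So it is an $\alpha$-spirallike domain, and in particular it is simply connected. Its Riemann map $G$ with $G(0)=0$ satisfies the inequality in \eqref{eq:spiral} on $\D$ \cite[\S2.7]{Du2}.

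Choose $r<1$ so that $G(r\D)$ contains all the points $b_\nu$, and let $g$ be a Taylor polynomial of $G(rz)$ of sufficiently high degree. Then $g\in\mathcal S_\alpha$, $g(\overline\D)\subset\Om'$, and $b_\nu\in g(\D)$ for all $\nu$. Proposition \ref{pr:crit} provides an invariant subspace of index at least two.

\subsection{Proof of $(c)\Rightarrow(a)$}
This is the Duhamel product argument of \cite{Wi,IM}, which we adapt to $H^p$ for completeness. Let $g\in\mathcal S_0$ and transfer $H^p$ to $\Om=g(\D)$. The boundary of $\Om$ is analytic and transversal to the rays from $0$, so
$$\operatorname{dist}(s\zeta,\partial\Om)\asymp1-s,\qquad\zeta\in\partial\Om,\quad0\le s<1 .$$
The convolution $(u*v)(z)=\int_{[0,z]}u(z-t)v(t)\,dt$ is commutative and associative on $H(\Om)$, and $Vu=1*u$.

Let $\M\ne\{0\}$ be invariant. As in \cite[Section 8]{CP}, we first apply a power of $V$ in order to reach a smaller space. Integration maps $H^q$ into $H^{q/(1-q)}$ for $q<1$, and $H^1$ into $H^\infty$ \cite[Theorems 5.12 and 3.11]{Du1}. Since $g'$ is bounded, $\M$ therefore contains a bounded function $F\ne0$. Let $l\ge0$ be the order of its zero at the origin, and normalize so that $F_0=F^{(l)}$ satisfies $F_0(0)=1$. Then $F=V^lF_0$, and Cauchy's estimates give $|F_0'(s\zeta)|\lesssim(1-s)^{-l-1}$.

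The Volterra equation $w+F_0'*w=1$ has a solution $w\in H(\Om)$, given by the Neumann series, and $F_0*w=z$. The function $w$ is bounded on $\frac12\overline\Om$. Splitting the convolution at $\zeta/2$, we get
$$|w(s\zeta)|\lesssim(1-s)^{-l-1}+\int_{1/2}^s|w(\tau\zeta)|\,d\tau,\qquad\tfrac12\le s<1 .$$
By Gronwall's inequality, $|w(s\zeta)|\lesssim(1-s)^{-l-1}$. So $u=V^{l+3}w$ has a bounded derivative, and it is a uniform limit on $\overline\Om$ of polynomials $q_\nu$. Each $q_\nu*F$ is a linear combination of the functions $V^kF$, and $q_\nu*F\to u*F$ uniformly. Hence
$$u*F=V^{2l+3}z\in\M .$$
It follows that $\M$ contains $z^k$ for all $k\ge2l+4$. Since the polynomials are dense, $\M\supset z^{2l+4}H^p$. On the quotient $H^p/z^{2l+4}H^p$ the operator $V$ is a single Jordan block, and so $\M=z^NH^p$ for some $N\ge0$. Thus $T_g$ is unicellular. \qed

\end{document}
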